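# A necessary and sufficient multi-site criterion for localization in the disordered Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-site mean-field theory gives two approximate ways to locate the Bose glass-to-superfluid transition. We replace them by a criterion that is exact for the full model, in every dimension and at every hopping strength. The ground state is localized if and only if, for some cluster size, the central row sums of the multi-site stability matrix are small with high probability. Where this test is passed, the Green function decays exponentially, with a non-random correlation length. Where it is never passed, the mean Green function is bounded below by a power of the distance. The crossover length between these behaviours diverges at the boundary of the localized region, with exponent at least $2/d$ for smooth disorder and at least $1/d$ for box disorder. In the localized region the momentum distribution is self-averaging, and the mean-field condensate vanishes at least as fast as the inverse cluster size.

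## I. INTRODUCTION

Bosonic atoms in an optical lattice with a superimposed speckle field realize the Bose-Hubbard model with on-site disorder [1,2]. The standard picture of its ground state, due to Fisher *et al.* [3], has a Mott insulator, a gapless Bose glass and a superfluid. The first two have exponentially decaying phase correlations. We ask where this decay ends, and whether finite clusters can decide the question.

Mean-field theories disagree on how to draw that line. Site-decoupled theory on finite lattices gives a condensate inside the glass [4], whereas stochastic mean-field theory gives none [5]. Pisarski, Jones and Gooding [6] treated small clusters exactly and decoupled only the bonds between them. They located the Mott boundary from a stability matrix. They estimated the superfluid boundary by extrapolating the condensate fraction, and from the peak of a correlation length fitted within one cluster. A percolation criterion was proposed later [7]. None of these prescriptions has a controlled error. Single-site theory without disorder has recently been analyzed rigorously [8].

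The best quantitative information comes from quantum Monte Carlo [9,10]. For two-dimensional hard-core bosons, Ref. [9] finds $\nu=1.20(12)$. This agrees with the bound $\nu\ge 2/d$ of Chayes, Chayes, Fisher and Spencer [11]. Their general theorem concerns a length defined by finite-size scaling. Its connection with correlation functions was established for Ising ferromagnets [12] and has been questioned in general [13]. A breakdown of self-averaging in the glass has also been proposed [14].

For classical ferromagnets, an exact cluster criterion follows from the Simon-Lieb inequality [15]. Heeney, Lis, Ryan and Ueltschi [16], whose work is the closest to ours, recently proved that inequality for dimers and for the spin-$\frac12$ XY model, which includes hard-core bosons. They deduced an exponential versus power-law dichotomy for the translation-invariant model at positive temperature. With disorder and at zero temperature, the cluster susceptibility is an unbounded random variable, so their iteration does not apply. Such resonances are the subject of multiscale analysis, developed for the Anderson model [17] and applied to disordered ferromagnets and rotors [18].

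Our contribution is a criterion, both necessary and sufficient, for the soft-core disordered ground state at arbitrary coupling. We also derive its consequences for the correlation length, for self-averaging and for multi-site mean-field theory. The proofs use the dimer switching of Refs. [16,19], the multiscale strategy of Refs. [17,18] and the change of measure of Ref. [11]. We prove the versions that we need. No monotonicity in the volume or the couplings is assumed.

Section II develops the formalism, Section III states and proves the results, and Section IV discusses their scope.

## II. FORMALISM

In units of the on-site repulsion, the grand Hamiltonian is

$$K_\Lambda=-t\sum_{\langle x,y\rangle}(a_x^\dagger a_y+\mathrm{H.c.})+\sum_x(\varepsilon_x-\mu)n_x+\tfrac12\sum_x n_x(n_x-1).\tag{1}$$

There is no cutoff on $n_x$. The lattice $\Lambda$ is a finite connected subset of $\mathbb Z^d$, $d\ge1$, or a periodic cubic lattice. The $\varepsilon_x$ are independent, with a common compactly supported density $\rho$ of bounded variation. Box disorder is included.

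We fix an arbitrary $P$ and take $0<t<P$ and $|\mu|<P$. Unless stated otherwise, the positive constants $C,c$ depend only on $d,\rho,P$. We write $|x|$ for the maximum norm, $Q_R(z)$ for the cube $|x-z|\le R$, and $Q_R=Q_R(0)$.

### A. Cluster response and multi-site mean-field theory:

By the Perron-Frobenius theorem, each particle-number sector has a unique positive ground state. Two given sectors are degenerate for only one common shift of the $\varepsilon_x$. The overall ground state is therefore almost surely unique. Define

$$G_\Lambda(x,y;\tau)=\langle\mathcal T a_x(\tau)a_y^\dagger(0)\rangle,\qquad g_\Lambda=\sup_\tau G_\Lambda,\qquad \chi_\Lambda=\int_{-\infty}^{\infty}G_\Lambda\,d\tau,\tag{2}$$

where $\mathcal T$ orders in imaginary time. These functions are non-negative and symmetric in $x,y$. The one-body density matrix is $G_\Lambda$ at $\tau=0^-$.

For a cluster $B$, let $\partial B$ be the set of bonds $(u,v)$ with $u\in B$ and $v\notin B$. We call these $v$ the outer neighbours of $B$. Put

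$$\sigma_B(x)=t\sum_{(u,v)\in\partial B}\chi_B(x,u),\tag{3}$$

where $\chi_B$ refers to the isolated cluster.

In multi-site mean-field theory (MSMFT), each bond of $\partial B$ is replaced by $-t\phi_v(a_u+a_u^\dagger)$, with $\phi_v=\langle a_v\rangle\ge0$ determined self-consistently. Linearization gives $\phi_x=t\sum_{\partial B}\chi_B(x,u)\phi_v$. Thus $\sigma_B(x)$ is a row sum of the stability matrix of Ref. [6].

Let $\Delta_\Lambda$ be the smaller of the energies needed to add and to remove one boson.

**Lemma 1.** *There is a constant $\bar n$ such that $\langle n_x\rangle\le\bar n$ in every ground state and every MSMFT solution. With $A=\bar n+1$,*

$$G_\Lambda(x,y;\tau)\le Ae^{-\Delta_\Lambda|\tau|},\tag{4}$$

$$\mathbb P(\Delta_B<\eta)\le C|B|^2\eta .\tag{5}$$

*Consequently, for a cube $B$ of radius at most $R$, with $R\ge1$,*

$$\mathbb P\big(\max_x\sigma_B(x)>e^{\kappa}\big)\le CR^{3d-1}e^{-\kappa}.\tag{6}$$

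*Proof.* In a ground state $\langle a_x^\dagger[K,a_x]\rangle\ge0$, and

$$[K,a_x]=t\sum_{v\sim x}a_v-(\varepsilon_x-\mu)a_x-a_x^\dagger a_xa_x .\tag{7}$$

At a site where $\langle n_x\rangle$ is largest, the Schwarz inequality gives

$$\langle n_x\rangle^2-\langle n_x\rangle\le(2dt+|\varepsilon_x-\mu|)\langle n_x\rangle .$$

This bounds $\langle n_x\rangle$. The argument also covers MSMFT, because $\phi_v^2\le\langle n_v\rangle$. Equation (4) then follows from the spectral theorem.

Let $N(\mu)$ be the ground-state particle number of $B$, a non-decreasing function of $\mu$. If $\Delta_B<\eta\le1$, then $N(\mu+\eta)-N(\mu-\eta)\ge1$. The two terms differ by a shift of every $\varepsilon_x$ by $2\eta$. This shift changes the joint density by at most $C|B|\eta$ in $L^1$. Since $N\le C|B|$, taking expectations gives (5). Finally, (4) gives $\sigma_B\le CtR^{d-1}/\Delta_B$, and (6) follows. ∎

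### B. Dimer formulation:

We generate the repulsion by giving each site many hard-core slots, in the spirit of the Simon-Griffiths construction [20].

Take integers $\beta$ and $J$, and divide the periodic time interval $[0,\beta)$ into $\beta J$ layers. In each layer give each site $J$ slots. Each slot has one black and one white vertex, and the edges are as follows.

- The two vertices of a slot are joined with weight 1. This edge represents an empty slot.
- The black vertex of each slot at $x$ is joined to the white vertex of each slot at $x'$ in the next layer, with weight $V_{x'x}/J$.

Here $V=1-h/J$, where $h$ is the one-body matrix in (1). All weights are non-negative for large $J$. A perfect matching is a collection of closed world lines.

Let $\hat V$ be the second quantization of $V$. Its occupation-number matrix elements are permanents of $V$ divided by $\prod_x\sqrt{n_x!\,n'_x!}$. Since $n$ slots can be chosen in $\binom Jn$ ways, the total weight of the perfect matchings is

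$$Z=\mathrm{Tr}\,(\hat f\hat V)^{\beta J},\qquad \hat f=\prod_xf(n_x),\qquad f(n)=\frac{n!}{J^n}\binom Jn=\prod_{k<n}\Big(1-\frac kJ\Big).\tag{8}$$

Deleting a black vertex at $x$ ends a world line. After summing over its slot, the factor $f(n)$ in that layer becomes

$$n\binom Jn J^{1/2-n}\sqrt{n!(n-1)!}=J^{1/2}\sqrt n\,f(n).$$

The deletion therefore inserts $J^{1/2}a_x$. In the same way, deleting a white vertex inserts $J^{1/2}a_x^\dagger$.

In the $N$-particle sector, $\hat f\hat V=1-K/J+O(J^{-2})$. Because $0\le f(n)\le e^{-n(n-1)/2J}$, its norm is at most $\exp[(CN-N^2/2|\Lambda|)/J]$, which controls the sum over $N$. As $J\to\infty$, the normalized matching sums thus converge boundedly to the time-ordered correlation functions at inverse temperature $\beta$.

Write $Z(\mathcal P;\mathcal Q)$ for the matching sum with the black vertices $\mathcal P$ and the white vertices $\mathcal Q$ deleted. The two-point case of the first inequality below is essentially Theorem 2.1 of Ref. [16].

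**Lemma 2.** *Let $Z$ and $Z'$ refer to two spanning subgraphs of one weighted bipartite graph. Let $F$ be the set of edges belonging to exactly one of them. An edge $e$ has weight $w_e$, black end $p_e$ and white end $q_e$. Then*

$$Z'\,Z(p,\mathcal P;\mathcal Q)\le\sum_{q\in\mathcal Q}Z'(p;q)\,Z(\mathcal P;\mathcal Q\setminus q)+\sum_{e\in F}w_e\,Z'(p;q_e)\,Z(p_e,\mathcal P;\mathcal Q).\tag{9}$$

*Also, for $p\ne p'$ and $q\ne q'$,*

$$Z(p;q)Z(p';q')\le Z\,Z(p,p';q,q')+Z(p;q')Z(p';q).\tag{10}$$

*Proof.* Superimpose matchings $M'$ and $M$ counted on the left of (9), and follow the alternating path from $p$. It runs from black to white along $M'$ and from white to black along $M$. Since $M'$ is perfect, the path ends at some $q\in\mathcal Q$.

If the path has no edge in $F$, exchange $M$ and $M'$ along it. The result is counted in the first sum.

Otherwise let $e$ be its first edge in $F$. Exchange the matchings on the part preceding $e$, and delete $e$. Whichever matching contained $e$, the new $M'$ misses $p,q_e$, and the new $M$ misses $p_e,\mathcal P,\mathcal Q$. The weight has lost exactly the factor $w_e$.

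For given $q$ or $e$ these maps are injective, because the exchanged part is the alternating path from $p$ in the new pair. This proves (9).

For (10), follow the path from $p'$. It ends at $q'$ or at $p$. Exchanging along it gives, injectively, a pair counted in the first or the second term respectively. ∎

### C. Coupling a cluster to the lattice:

Let $G(\mathcal X;\mathcal Y)$ be the time-ordered expectation with annihilators at the space-time points $\mathcal X$ and creators at $\mathcal Y$. We set $G_B(X;Y)=0$ if $Y$ lies outside $B$.

Apply (9) to the graph of $\Lambda$ and the graph with the bonds $\partial B$ removed, in both orders. An edge of $F$ has weight $t/J^2$. Its two slot sums supply a factor $J$, so the sum over layers becomes $t\int d\tau$. For $X$ in $B\subset\Lambda$ we obtain

$$G_\Lambda(X,\mathcal X;\mathcal Y)\le\sum_{Y\in\mathcal Y}G_B(X;Y)\,G_\Lambda(\mathcal X;\mathcal Y\setminus Y)+t\sum_{\partial B}\int d\tau\,G_B\big(X;(u,\tau)\big)\,G_\Lambda\big((v,\tau),\mathcal X;\mathcal Y\big).\tag{11}$$

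For $X,Y$ in $B$ we obtain

$$G_B(X;Y)\le G_\Lambda(X;Y)+t\sum_{\partial B}\int d\tau\,G_\Lambda\big(X;(v,\tau)\big)\,G_B\big((u,\tau);Y\big).\tag{12}$$

Terms with $v\notin\Lambda$ are absent. Equation (10) becomes

$$G(X;Y)G(X';Y')\le G(X,X';Y,Y')+G(X;Y')G(X';Y).\tag{13}$$

We derive these at distinct times and reach equal times by one-sided limits.

The inequalities persist as $\beta\to\infty$. In the spectral sum for a thermal two-point function, the two eigenstates have different particle numbers, so at most one is the ground state. The function is therefore bounded by $Ce^{-c|\tau|}$ for $|\tau|\le\beta/2$, with sample-dependent constants, and dominated convergence applies.

Taking $B=\Lambda$ in (11) and iterating gives a *Gaussian bound*: $G(\mathcal X;\mathcal Y)$ is at most the permanent of the two-point functions.

Three further consequences will be used. First, (4), (11), (12) and the symmetry of $G$ give, for $x\in B$ and all $y,\tau$,

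$$|G_\Lambda(x,y;\tau)-G_B(x,y;\tau)|\le A\,\sigma_B(x).\tag{14}$$

This is an error bar for a cluster calculation, valid sample by sample.

Second, suppose that $B$ and its outer neighbours lie in $B'$. Integrate (11) over time and sum over $\partial B'$. For $x\in B$,

$$\sigma_{B'}(x)\le\sigma_B(x)\max_{v}\sigma_{B'}(v).\tag{15}$$

Third, (12) gives, for $x,y\in B$,

$$g_B(x,y)\le g_\Lambda(x,y)+\sigma_B(y)\max_v g_\Lambda(x,v).\tag{16}$$

In (15) and (16), $v$ runs over the outer neighbours of $B$.

We also need lower bounds.

**Lemma 3.** *On any lattice,*

$$g(x,y)\,g(y,z)\le 8A\,g(x,z),\tag{17}$$

*and $g(x,y)\ge ct$ for nearest neighbours. Hence $D=\ln(8A/g)$ is positive, obeys the triangle inequality, and satisfies $D(x,y)\le C_t|x-y|$ for $x\ne y$, where $C_t$ also depends on $t$.*

*Proof.* Take points $X,Y,Y_0$ at the sites $x,y,z$ and at distinct times. Let

$$P_k=\big\langle\mathcal T\,a(X)\,\mathbf 1[n(Y)=k]\,a^\dagger(Y_0)\big\rangle .$$

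These numbers are non-negative and sum to $G(X;Y_0)$. Let $\bar k$ be the mean of $k$ under the normalized weights, and put $\Theta=G(X;Y)G(Y;Y_0)/G(X;Y_0)$.

Use (13) with an annihilator just before $Y$ and a creator just after it. This gives $\Theta\le\bar k+\bar n$. If $G(X;Y_0)=0$, it shows instead that the numerator of $\Theta$ vanishes.

Now insert $a^\dagger a^\dagger aa=n(n-1)$ at $Y$. Jensen's inequality and the Gaussian bound give

$$\bar k^2-\bar k\le2\bar n^2+4\bar n\Theta\le6\bar n^2+4\bar n\bar k .$$

Thus $\bar k\le1+7\bar n$ and $\Theta\le8A$. Taking suprema over the times proves (17).

For $\tau>0$, Eq. (7) and the Gaussian bound on its cubic term give

$$\partial_\tau G(x,y;\tau)\ge t\sum_{v\sim x}G(v,y;\tau)-C\,G(x,y;\tau).$$

Since $G(y,y;0^+)\ge1$, we get $G(y,y;\tau)\ge e^{-C\tau}$. It follows that $G(x,y;1)\ge te^{-C}$ for $x\sim y$. ∎

### D. Quantum phases:

Consider the largest row sum in the core of a cubic cluster:

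$$S(L,b)=\max_{x\in Q_b}\sigma_{Q_L}(x),\qquad S_\ell=S(2\ell,\ell).\tag{18}$$

The proofs below fix a small $p_*>0$, depending only on $d$, and a large $\ell_0$, depending only on $d,\rho,P$. For $\ell\ge\ell_0$ and $\frac12\le\lambda\le\ln\ell$, the *cluster test* is

$$\mathbb P\big(S_\ell>e^{-\lambda}\big)\le p_*\,(\lambda/\ln\ell)^d .\tag{19}$$

With $\lambda=\ln2$, the test asks that the row sums exceed $\frac12$ only with logarithmically small probability. With $\lambda=\ln\ell$, it asks that they exceed $1/\ell$ with probability at most $p_*$.

On a periodic lattice we measure mean correlations by

$$\overline G_\Lambda(r)=\max_{|x|\ge r}\mathbb E\,g_\Lambda(0,x).$$

We call $(t,\mu)$ *localized* if the typical Green function decays exponentially, in the sense of condition (b) below. This is the property that Ref. [3] attributes to both the Mott insulator and the Bose glass. The set of localized points is denoted by $\mathcal L$.

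## III. RESULTS FOR THE $d$-DIMENSIONAL LATTICE WITH BOUNDED DISORDER

**Theorem 1.** *The following are equivalent.*

*(a) The cluster test is passed for some $\ell$ and $\lambda$.*

*(b) For some $\gamma>0$,*
$$\lim_{|x|\to\infty}\ \limsup_\Lambda\ \mathbb P\big(g_\Lambda(0,x)>e^{-\gamma|x|}\big)=0,$$
*where $\Lambda$ runs over periodic lattices of growing side.*

*(c) $\overline G_\Lambda(r)\le C\exp(-\gamma' r^{1/3})$ for some $\gamma'>0$, all $r$ and all periodic $\Lambda$.*

*(d) $\overline G_\Lambda(\ell)\le\ell^{-8d}$ for a single $\ell\ge\ell_0$ and a single periodic lattice of side at least $4\ell+3$.*

*When these hold, the test is passed for all large $\ell$ and all allowed $\lambda$. The set $\mathcal L$ is open and contains a strip $0<t<t_0$.*

The proof rests on two propositions, one for each direction.

**Proposition 1.** *Suppose that (19) holds, and put $\ell'=\ell\ln\ell/\lambda$. For $R\ge C\ell'$,*

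$$\mathbb P\big(\sigma_{Q_R}(0)>e^{-c\lambda R/\ell}\big)\le e^{-c(R/\ell')^{1/3}}.\tag{20}$$

*In particular, for all $R$,*

$$\mathbb E\min\{1,\sigma_{Q_R}(0)\}\le Ce^{-c(R/\ell')^{1/3}}.\tag{21}$$

*Proof.* We construct scales such that

$$\mathbb P\big(S(L_k,b_k)>e^{-\lambda_k}\big)\le e^{-\pi_k}.\tag{22}$$

The number $\pi_0\ge1$ depends only on $d$ and is chosen in Step 3. We then take $p_*$ small, and finally $\ell_0$ large.

*Step 1: the initial scale.* Set

$$\theta=512d,\qquad \theta'=2\theta+6d,\qquad s=\lceil\theta'\ln\ell/\lambda\rceil,\qquad b_0=4s\ell,\qquad L_0=8s\ell .$$

Then $L_0$ is comparable to $\ell'$, and $L_0\le\ell^2$.

Tile $\mathbb Z^d$ by cores $Q_\ell(z)$. At most $(8s+3)^d$ of them meet $Q_{L_0}$. By (19), the corresponding translates of $S_\ell$ are all at most $e^{-\lambda}$, except with probability at most $[11(\theta'+1)]^dp_*$. By (6), $\max\sigma_{Q_{L_0}}\le L_0^{3d}$, except with probability at most $C/L_0$.

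Outside these exceptional events, each application of (15) gains a factor $e^{-\lambda}$ and moves the site by at most $4\ell$. Starting in $Q_{b_0}$ we may apply it $s$ times, so

$$S(L_0,b_0)\le\ell^{-\theta'}L_0^{3d}\le L_0^{-\theta}.$$

This is (22) for $k=0$, with $\lambda_0=\theta\ln L_0$.

*Step 2: from one scale to the next.* Define

$$s_k=4^{k+6},\qquad j_k=2^{k+6},\qquad w_k=L_k+b_k+2,\qquad \kappa_k=\lambda_k/j_k,$$

$$b_{k+1}=w_k,\qquad L_{k+1}=(s_k+1)w_k,\qquad \lambda_{k+1}=(s_k-2j_k)(\lambda_k-\kappa_k),\qquad \pi_{k+1}=j_k\pi_k/4 .$$

Assume (22). For $L_{k+1}\le R\le L_{k+2}$ and $s=\lfloor R/w_k\rfloor-1$, we claim that

$$\mathbb P\big(S(R,w_k)>e^{-(s-2j_k)(\lambda_k-\kappa_k)}\big)\le e^{-\pi_{k+1}}.\tag{23}$$

The case $R=L_{k+1}$ is (22) at the next scale.

Let $r_i=(i+1)w_k$, and let $M_i$ be the maximum of $\sigma_{Q_R}$ over $Q_{r_i}$, for $0\le i\le s$. For $i<s$, shell $i$ is the set $|v|=r_i+1$. Tile $\mathbb Z^d$ by cores $Q_{b_k}(z)$. Call a shell *good* if, for every core meeting it, the corresponding translate of $S(L_k,b_k)$ is at most $e^{-\lambda_k}$. Otherwise call it *bad*.

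Suppose that two conditions hold:

1. $\max\sigma_B\le e^{\kappa_k}$ for $B=Q_R$ and for every $B=Q_{r_i}$ with $i<s$.
2. At most $2j_k-2$ shells are bad.

For a good shell, apply (15) first with $B=Q_{r_i}$ and then with the cube $Q_{L_k}(z)$ whose core contains the exit site. The outer neighbours of that cube lie in $Q_{r_{i+1}}$, so

$$M_i\le e^{\kappa_k-\lambda_k}M_{i+1}.$$

For a bad shell, simply use $M_i\le M_{i+1}$. Since $M_s\le e^{\kappa_k}$,

$$S(R,w_k)=M_0\le e^{\kappa_k-(s-2j_k+2)(\lambda_k-\kappa_k)}\le e^{-(s-2j_k)(\lambda_k-\kappa_k)}.$$

*Step 3: the probabilities.* It remains to show that each condition fails with probability at most $\frac12e^{-\pi_{k+1}}$. Note that $w_{k+1}\le(s_k+3)w_k$.

The state of shell $i$ depends only on sites whose norm is within $L_k+b_k$ of $r_i+1$. Non-consecutive shells are therefore independent. Each core meets at most one shell, and at most $e^{C_d(k+1)}$ cores meet $Q_R$, with $C_d$ depending only on $d$.

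Choose $\pi_0\ge2C_d$. Since $\pi_k\ge16^k\pi_0$, the probabilities that the individual shells are bad sum to at most $e^{-\pi_k/2}$. Any $2j_k-1$ bad shells include $j_k$ that are pairwise non-consecutive. Condition 2 thus fails with probability at most

$$e^{-j_k\pi_k/2}=e^{-2\pi_{k+1}}\le\tfrac12e^{-\pi_{k+1}}.$$

By (6), condition 1 fails with probability at most $CR^{3d}e^{-\kappa_k}$. We have

$$\kappa_0=8d\ln L_0,\qquad \frac{\kappa_{k+1}}{\kappa_k}\ge4^{k+5}\ge\frac{\pi_{k+2}}{\pi_{k+1}},\qquad \ln R\le\ln L_0+C(k+1)^2 .$$

For large $\ell_0$ it follows, for every $k$, that $CR^{3d}e^{-\kappa_k/2}\le\frac12$ and $\kappa_k\ge2\pi_{k+1}$. This proves (23).

*Step 4: the rates.* The definitions give

$$\frac{\lambda_{k+1}}{w_{k+1}}\ge(1-2^{-k-4})\frac{\lambda_k}{w_k},\qquad\text{so}\qquad \frac{\lambda_k}{w_k}\ge\frac78\,\frac{\lambda_0}{w_0}.$$

The exponent in (23) is therefore at least $R\lambda_0/2w_0\ge c\lambda R/\ell$. Also $\pi_{k+1}\ge2^{k^2/2}$, while $R/w_0\le2^{k^2+C(k+1)}$. Hence $\pi_{k+1}\ge c(R/\ell')^{1/3}$. This proves (20), and (21) follows because $\lambda/\ell\ge1/\ell'$. ∎

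For the converse we must pass from the full lattice to an isolated cluster. Isolating a cluster can create a resonance, so correlations need not decrease. Equation (16) bounds how much they can increase.

**Proposition 2.** *Let $\Lambda$ be periodic with side at least $4\ell+3$, where $\ell\ge\ell_0$. Put*

$$\Gamma_\ell=\max\{g_\Lambda(x,y):\ |x|\le\ell,\ \ 2\ell\le|y|\le2\ell+1\}.$$

*Then*

$$\mathbb P(S_\ell\ge1/\ell)\le\mathbb P(\Gamma_\ell>\ell^{-6d})+C\ell^{-1/4}.\tag{24}$$

*Proof.* Let $B=Q_{2\ell}$. By (5), $\Delta_B\ge\ell^{-2d-1/4}$ except with probability at most $C\ell^{-1/4}$. Assume this, and assume $\Gamma_\ell\le\ell^{-6d}$.

Then $\sigma_B\le C\ell^{3d-3/4}$. For $x\in Q_\ell$ and $|u|=2\ell$, Eq. (16) gives $g_B(x,u)\le C\ell^{-3d-3/4}$.

Split the integral defining $\chi_B(x,u)$ at $|\tau|=\ell^{2d+1/4}\ln^2\ell$. Use the bound on $g_B$ for short times and (4) for long times. Summing over $\partial B$,

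$$S_\ell\le C\ell^{-3/2}\ln^2\ell+C\ell^{3d}e^{-\ln^2\ell}<1/\ell .\qquad ∎$$

*Proof of Theorem 1.* If $|x|=r\ge1$, Eq. (14) with $B=Q_{r-1}$ gives

$$g_\Lambda(0,x)\le A\min\{1,\sigma_{Q_{r-1}}(0)\}.$$

By Proposition 1, (a) implies (b) and (c). Clearly (c) implies (d), for every large $\ell$.

Assume (d). The maximum defining $\Gamma_\ell$ involves at most $C\ell^{2d-1}$ pairs, each at distance at least $\ell$. Markov's inequality gives $\mathbb P(\Gamma_\ell>\ell^{-6d})\le C/\ell$. By (24), with $\ell_0$ large,

$$\mathbb P(S_\ell\ge1/\ell)\le C\ell^{-1/4}\le\tfrac14p_*(2\ln\ell)^{-d}.\tag{25}$$

The test is thus passed at this $\ell$ for every allowed $\lambda$.

Assume (b). For a small fixed $\eta$, choose a net of mesh $\eta\ell$ in $Q_{2\ell+1}$. The number of its points is bounded independently of $\ell$. Let first $\Lambda$ and then $\ell$ become large. With probability tending to one, $D\ge\gamma\ell/2$ for all pairs of net points at distance at least $\ell/2$.

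By Lemma 3, every pair occurring in $\Gamma_\ell$ then has $D\ge\gamma\ell/2-2C_t\eta\ell$. This is at least $\gamma\ell/4$ for small $\eta$. Equation (24) now gives (a), with $\lambda=\ln\ell$.

For fixed $\ell$, the quantity $S_\ell$ is continuous at a given $(t,\mu)$ for almost every sample, because the cluster ground state is nondegenerate. Hence $\mathbb P(S_\ell\ge1/\ell)$ is upper semicontinuous, and the margin in (25) shows that $\mathcal L$ is open.

Finally, $S_{\ell_0}\le Ct\ell_0^{d-1}/\Delta_{Q_{2\ell_0}}$. By (5) the test is passed for small $t$. ∎

We turn to the correlation length. Define

$$\ell_*=\min\{\ell\ge\ell_0:\ \mathbb P(S_\ell>1/\ell)\le p_*/2\},$$

with $\ell_*=\infty$ if there is no such $\ell$. By Theorem 1 and (25), $\ell_*$ is finite exactly on $\mathcal L$. Although it is defined by isolated clusters, it governs the correlations of the full lattice.

**Theorem 2.** *(i) On every periodic lattice of side at least $4r+3$,*

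$$\overline G_\Lambda(r)>r^{-8d}\quad\text{for }\ell_0\le r<\ell_*,\qquad\qquad \overline G_\Lambda(r)\le Ce^{-c(r/\ell_*)^{1/3}}\quad\text{for all }r.$$

*Outside $\mathcal L$, the lower bound therefore holds for every $r\ge\ell_0$.*

*(ii) The length $\ell_*$ is locally bounded in $\mathcal L$. It diverges along any sequence of parameters converging to a point outside $\mathcal L$ with $t>0$.*

*(iii) If $(t,\mu_c)\notin\mathcal L$, then $\ell_*(t,\mu)\ge c|\mu-\mu_c|^{-1/d}$. If $\sqrt\rho$ has a square-integrable weak derivative on $\mathbb R$, then*

$$\ell_*(t,\mu)\ge c\,|\mu-\mu_c|^{-2/d}.$$

*Proof.* (i) If $\overline G_\Lambda(r)\le r^{-8d}$, then (25) gives $\ell_*\le r$. The upper bound follows from (14) and (21) with $\ell=\ell_*$ and $\lambda=\ln\ell_*$, for which $\ell'=\ell_*$.

(ii) Local boundedness follows from (25) and upper semicontinuity. Suppose that $\ell_*$ equals some fixed $\ell$ along a convergent sequence. The probability $\mathbb P(S_\ell>1/\ell)$ is lower semicontinuous, so the limit point passes the test and lies in $\mathcal L$.

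(iii) We use the change of measure of Ref. [11]. Suppose $\ell=\ell_*(t,\mu)$ is finite. The event $S_\ell>1/\ell$ has probability at most $p_*/2$ at $\mu$. At $\mu_c$ it has probability greater than $p_*$, since the test fails there.

Changing $\mu$ by $\delta=|\mu-\mu_c|$ is equivalent to shifting the $(4\ell+1)^d$ on-site energies of the cluster. The two joint laws differ in total variation by at most $C\delta\ell^d$. Hence $p_*/2\le C\delta\ell^d$.

In the smooth case, the overlap of the single-site laws satisfies

$$\int\sqrt{\rho(\varepsilon)\rho(\varepsilon+\delta)}\,d\varepsilon\ge1-\tfrac12\delta^2\|(\sqrt\rho)'\|_2^2 .$$

Overlaps multiply for independent variables, and an overlap $O$ bounds the total variation by $\sqrt{2(1-O)}$. Hence $p_*/2\le C\delta\ell^{d/2}$. ∎

Our last result concerns self-averaging and the mean-field condensate.

**Theorem 3.** *Let $(t,\mu)\in\mathcal L$.*

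*(i) Almost surely, $G_\Lambda$ has a thermodynamic limit, the same for open and periodic lattices. There is a non-random norm $m$ on $\mathbb R^d$ such that, almost surely,*

$$-\ln g(0,x)=m(x)+o(|x|),\qquad m(x)\ge c|x|\,\frac{\ln\ell_*}{\ell_*}.$$

*(ii) On periodic lattices, the density and the momentum distribution*

$$n_{\mathbf k}=|\Lambda|^{-1}\sum_{x,y}e^{i\mathbf k\cdot(x-y)}\langle a_x^\dagger a_y\rangle$$

*have bounded means and variances $O(1/|\Lambda|)$, uniformly in $\mathbf k$. The constants depend on $\ell_*$.*

*(iii) Partition a periodic lattice into cubic clusters of side $L_c$. Every MSMFT solution has condensate density satisfying*

$$\mathbb E\,\frac1{|\Lambda|}\sum_x\phi_x^2\le C\,\frac{\ell_*}{L_c}.$$

*Proof.* Write $\sigma_R(x)=\sigma_{Q_R(x)}(x)$.

(i) By (20) and the Borel-Cantelli lemma, almost surely $\sigma_R(x)\le\exp(-cR\ln\ell_*/\ell_*)$ for all large $R$. Equation (14) then shows that $G_\Lambda$ is Cauchy, uniformly in $\tau$. It also gives the lower bound on the decay rate.

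The limiting $D$ is a translation-covariant function of the $\varepsilon_x$ and still obeys Lemma 3. Kingman's subadditive ergodic theorem [21] shows that $D(0,jx)/j$ converges almost surely as $j\to\infty$, for each lattice vector $x$. The limit $m(x)$ is non-random because the translations are ergodic.

The function $m$ is symmetric, homogeneous, subadditive and Lipschitz, so it extends to a norm. Approximating every direction by one of finitely many lattice directions, the Lipschitz bound on $D$ makes the convergence uniform.

(ii) Write $n_{\mathbf k}=|\Lambda|^{-1}\sum_xY_x$, where $Y_x$ is the sum over $y$. Let $Y_x^R$ be the same sum computed in the isolated cube $Q_R(x)$. By (14),

$$|Y_x-Y_x^R|\le C\sum_{r\ge R}(r+1)^d\min\{1,\sigma_r(x)\}.$$

By (21), the right side has root mean square at most $C'e^{-c'R^{1/3}}$, with $C',c'$ depending on $\ell_*$. The variables $Y_x^R$ and $Y_{x'}^R$ are independent when $|x-x'|>2R$. The means of the $Y_x$ are therefore bounded and their covariances are summable. Keeping only the term $y=x$ treats the density.

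(iii) A cluster $Q$ is subject to fields $h_u\ge0$ on its surface. If all of them vanish, then $\phi=0$ in $Q$. Otherwise its ground state is unique by the Perron-Frobenius theorem.

At finite $\beta$, set $\Phi=\sum_uh_u\int(a_u+a_u^\dagger)\,d\tau$. The unnormalized thermal expectation of $a_x$ is

$$\sum_j\frac1{j!}\langle\mathcal T a_x\Phi^j\rangle_Q ,$$

a series of non-negative terms in the field-free cluster.

Let $B=Q_R(x)\subset Q$ avoid the surface of $Q$. Apply (11) to each term. Its first sum vanishes, since no creator lies in $B$. Resumming and letting $\beta\to\infty$ gives

$$\phi_x\le\sigma_R(x)\max_v\phi_v .$$

With Lemma 1, this gives $\phi_x^2\le\bar n\min\{1,\sigma_R(x)\}$. At most a fraction $2d/L_c$ of the sites lie at any given depth below the surface. Summing (21) over the depth proves the claim. ∎

## IV. DISCUSSION

The stability matrix of Ref. [6] contains enough information to determine the localized region of the full model. The mean-field instability is triggered by the most unstable region anywhere in the lattice. The test (19) instead tolerates rare unstable clusters. Each passed test certifies an open set of parameters, and as the cluster size grows these sets exhaust $\mathcal L$.

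The results also bear on the two approximate methods of that paper. By Theorem 3(iii), any MSMFT condensate found in the localized region is produced by the cluster surfaces and disappears as the clusters grow. Theorem 2 gives a precise version of the correlation-length method. The length $\ell_*$ is bounded near every localized point and diverges at the boundary. It is tied to the Green function by both an upper and a lower bound, which connects the finite-size bound of Ref. [11] to the correlations of this model.

By Theorem 1, there is no regime in which typical correlations decay exponentially while mean correlations decay only as a power. By Theorem 3, the density, the momentum distribution and the typical correlation length are self-averaging throughout $\mathcal L$. For $t<t_0$ this includes every crossing of a Mott boundary. It does not conflict with the broad distributions reported in Refs. [9,14], which concern other quantities.

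Several things are not proved here.

- We do not show that the complement of $\mathcal L$ has long-range order, or that it is non-empty. For these statements we have only the physical and numerical evidence [3,9,10].
- The upper bounds apply to the one-body density matrix. The power-law lower bound applies to the Green function maximized over imaginary time.
- The diverging length is the crossover length $\ell_*$. We do not prove that the asymptotic decay rate $m$ tends to zero at the boundary.
- For box disorder we obtain the exponent $1/d$, and not $2/d$.
- The exponents $8d$ and $1/3$ are not optimized. The size $\ell_0$ given by the proof is far beyond exact diagonalization, although the error bar (14) holds for clusters of every size.

## References

[1] D. Jaksch *et al.*, Phys. Rev. Lett. **81**, 3108 (1998).

[2] M. White *et al.*, Phys. Rev. Lett. **102**, 055301 (2009).

[3] M. P. A. Fisher, P. B. Weichman, G. Grinstein and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

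[4] P. Buonsante, V. Penna, A. Vezzani and P. B. Blakie, Phys. Rev. A **76**, 011602 (2007).

[5] U. Bissbort and W. Hofstetter, EPL **86**, 50007 (2009).

[6] P. Pisarski, R. M. Jones and R. J. Gooding, arXiv:1103.4202.

[7] A. E. Niederle and H. Rieger, New J. Phys. **15**, 075029 (2013).

[8] S. Farhat, M. Lemm, D. Périce and S. Petrat, arXiv:2612.31448.

[9] J. P. Álvarez Zúñiga, D. J. Luitz, G. Lemarié and N. Laflorencie, arXiv:1412.5595.

[10] Ş. G. Söyler, M. Kiselev, N. V. Prokof'ev and B. V. Svistunov, Phys. Rev. Lett. **107**, 185301 (2011); R. Ng and E. S. Sørensen, arXiv:1501.05981.

[11] J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

[12] J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Commun. Math. Phys. **120**, 501 (1989).

[13] F. Pázmándi, R. T. Scalettar and G. T. Zimányi, Phys. Rev. Lett. **79**, 5130 (1997).

[14] F. Krüger, S. Hong and P. Phillips, arXiv:1006.2395; A. Hegg, F. Krüger and P. W. Phillips, Phys. Rev. B **88**, 134206 (2013).

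[15] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, *ibid.* **77**, 127 (1980).

[16] L. Heeney, M. Lis, K. Ryan and D. Ueltschi, arXiv:2612.37706.

[17] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983); H. von Dreifus and A. Klein, *ibid.* **124**, 285 (1989); F. Germinet and A. Klein, *ibid.* **222**, 415 (2001).

[18] H. von Dreifus, Ann. Inst. H. Poincaré A **55**, 657 (1991); A. Klein and J. F. Perez, Commun. Math. Phys. **147**, 241 (1992).

[19] M. Aizenman, M. Laínz Valcázar and S. Warzel, arXiv:1609.02824.

[20] B. Simon and R. B. Griffiths, Commun. Math. Phys. **33**, 145 (1973).

[21] J. F. C. Kingman, J. R. Stat. Soc. B **30**, 499 (1968).
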